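\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}\nc{\wh}{\widehat}\nc{\wt}{\widetilde}
\nc{\QCoh}{\on{QCoh}}\nc{\IndCoh}{\on{IndCoh}}\nc{\ShvCat}{\on{ShvCat}}
\nc{\Vect}{\on{Vect}}\nc{\Rep}{\on{Rep}}\nc{\Hom}{\on{Hom}}\nc{\Sym}{\on{Sym}}
\nc{\Spec}{\on{Spec}}\nc{\Spf}{\on{Spf}}\nc{\Tot}{\on{Tot}}\nc{\Cone}{\on{Cone}}
\nc{\Dmod}{\on{D-mod}}\nc{\pt}{\on{pt}}\nc{\dr}{{\on{dR}}}
\nc{\bG}{\mathbf{\Gamma}}\nc{\bLoc}{\mathbf{Loc}}\nc{\one}{\mathbf{1}}
\nc{\bC}{\mathbf{C}}\nc{\bD}{\mathbf{D}}\nc{\bE}{\mathbf{E}}
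\nc{\mmod}{\text{-}\mathbf{mod}}\nc{\md}{\text{-}\mathrm{mod}}
\nc{\CA}{\mathcal{A}}\nc{\CB}{\mathcal{B}}\nc{\CC}{\mathcal{C}}\nc{\DD}{\mathcal{D}}
\nc{\CO}{\mathcal{O}}\nc{\CP}{\mathcal{P}}\nc{\CY}{\mathcal{Y}}\nc{\CZ}{\mathcal{Z}}
\nc{\BA}{\mathbb{A}}\nc{\BG}{\mathbb{G}}\nc{\fg}{\mathfrak{g}}\nc{\fh}{\mathfrak{h}}
\nc{\sT}{\mathsf{T}}

\begin{document}

\title{A criterion for 1-affineness in formal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study prestacks that have a cotangent complex and whose reduced part is an algebraic stack
of finite type with affine diagonal. For all of them, module categories over $\QCoh$ embed fully
faithfully into sheaves of categories. When the cotangent complex is perfect, or there are no higher
automorphisms, we show that 1-affineness is equivalent to two linear conditions at closed points.
We also settle Gaitsgory's conjectures on de Rham prestacks, classifying prestacks and infinitesimal
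loop spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{The problem}

\sssec{}
Let $k$ be a field of characteristic $0$. To a prestack $\CY$ over $k$, Gaitsgory \cite{Ga} attaches
an adjunction
$$\bLoc_\CY:\QCoh(\CY)\mmod\rightleftarrows \ShvCat(\CY):\bG^{\on{enh}}_\CY,$$
and calls $\CY$ \emph{1-affine} if it is an equivalence. In that case a family of DG categories
over $\CY$ amounts to a single DG category with an action of $\QCoh(\CY)$.

\sssec{}
Many of the prestacks used in geometric representation theory are not algebraic stacks, but differ from
them by infinitesimal data. Several such families are examined in \cite{Ga}, with mixed results.
Formal completions of schemes, de Rham prestacks of schemes, and classifying prestacks of
finite-dimensional formal groups are 1-affine. The prestacks $(\pt/\BG_a)_\dr$ and $B^2\wh\BG_a$ are not.
Our aim is to find the rule behind these answers.

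\ssec{Main results}

\sssec{}
We work with \emph{inf-stacks}. These are prestacks with deformation theory and a cotangent complex, whose reduced
part is an algebraic stack of finite type with affine diagonal. The class contains all the examples just named.
It also contains derived algebraic stacks and their de Rham prestacks, quotients by Lie algebroids,
and classifying prestacks of Harish-Chandra pairs.

Our first result (Theorem \ref{t:loc}) is that \emph{$\bLoc_\CY$ is fully faithful for every inf-stack $\CY$}.

\sssec{}
A closed point $y$ of $\CY$ has a tangent complex $T_y\CY$. It also has an algebraic group $G_y$ of automorphisms,
taken in the reduced part. Our main result (Theorem \ref{t:main}) says that \emph{$\CY$ is 1-affine if and only if,
for all $y$,}
$$\on{Lie}(G_y)\to H^{-1}(T_y\CY)\ \text{ is injective},\qquad H^{-2}(T_y\CY)=H^{-4}(T_y\CY)=\dots=0.$$
Necessity holds for every inf-stack. For sufficiency we assume that the cotangent complex is perfect, or else that
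the $T_y\CY$ have no cohomology below degree $-2$. We do not know whether this assumption can be dropped.
Higher Artin stacks and infinite-dimensional indschemes are not treated here.

\sssec{}
Three numbered conjectures are stated in \cite{Ga}, and we decide all of them.
\begin{itemize}
\item Conjecture 2.6.6, that $\bLoc$ is fully faithful for the de Rham prestack of an algebraic stack, is true.
It comes with the expectation that the essential image can be described through automorphism groups
of points. We show that, already for $\BA^1/\BG_m$, the fibers and the actions on them do not detect the image.
\item Conjecture 2.5.9, that $BG$ is 1-affine for every affine DG group $G$ almost of finite type, is false.
It holds when $G$ has a perfect cotangent complex.
\item Conjecture 13.1.2, on the monadicity of the $!$-fiber, is true.
\end{itemize}

\sssec{Earlier work}
For Noetherian algebraic stacks, Stefanich \cite{St2} has related categorical finiteness properties of this kind
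to stabilizers. In \cite{St1} he proved a version of 1-affineness for categories with t-structures.
Pascaleff, Pavia and Sibilla \cite{PPS} treat Betti stacks and certain coaffine stacks by means of loop spaces; the
dependence on parity that they find for $B^n\BG_a$, extending \cite[Theorem 2.5.7]{Ga}, is the precedent
for our second condition. For $(\pt/G)_\dr$, the full faithfulness of $\bLoc$ follows from
Beraldo's work \cite{Be}; see also the introduction of \cite{BLR}.

\sssec{Methods}
One studies $\CY$ through a cover $\pi:X\to\CY$. The arguments of \cite{Ga} use either a continuous right adjoint of $\pi^*$,
available when the fibers of $\pi$ are schemes, or a left adjoint, available when they are formal discs.
For an inf-stack the fibers are products of the two, and neither adjoint is available.

We use instead a direct image $\pi_!$ that is not adjoint to $\pi^*$ on either side. The object $\pi_!\CO_X$ plays the role of
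a regular representation, and we show that functions on $X\times_\CY X$ are its matrix coefficients, possibly after a base change.
The Koszul resolution of the diagonal can then be built out of $\QCoh(\CY)$. We conclude by adapting the classical
argument that a surjective pairing in a Morita context is bijective. Mathew's descendable algebras \cite{Ma}
control the base change.

\ssec{Organization of the paper}
Part I contains the definitions (Sect.~\ref{s:inf}), the statements (Sect.~\ref{s:results}) and some formal lemmas
(Sect.~\ref{s:formal}). Part II proves the two main theorems (Sects.~\ref{s:loc}--\ref{s:suff}).
Part III treats the remaining conjectures (Sects.~\ref{s:dr} and \ref{s:BG}).

\ssec{Conventions}

\sssec{}
We follow \cite{Ga} for DG categories and prestacks, and \cite{GR2} for deformation theory. Degrees are
cohomological, and $\Hom$ denotes the complex of maps. A \emph{cover} is a map that is surjective locally in the \'etale topology.

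For $f:\CY'\to\CY$ we write $f^\star$ and $f_\star$ for the inverse and direct images of sheaves of categories.
They satisfy base change for every Cartesian square, by construction. The unit of $\ShvCat(\CY)$ is $\one$.
The \emph{fibers} of $f$ are the prestacks $S\times_\CY\CY'$ with $S$ an affine DG scheme.

\sssec{}
Besides fppf descent for $\ShvCat$ \cite[Sect. 1.5]{Ga}, we use the following results.
\begin{itemize}
\item[(G1)] The following are 1-affine: classical algebraic stacks of finite type with affine diagonal; formal
completions of affine DG schemes along finitely generated ideals; and de Rham prestacks of schemes of finite type
\cite[Theorems 2.2.6, 2.3.1, 2.6.3]{Ga}.
\item[(G2)] If $\CY$ and the fibers of $\CY'\to\CY$ are 1-affine, so is $\CY'$ \cite[Corollary 3.2.7]{Ga}.
\item[(G3)] If $\CY$ and $\CY'$ are 1-affine, then $\bG(\CY',\CC)\simeq\QCoh(\CY')\otimes_{\QCoh(\CY)}\bG(\CY,\CC)$
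\cite[Lemma 3.2.4]{Ga}.
\item[(G4)] If $\CY$ is 1-affine and $S$ is affine, then
$\QCoh(S\times_\CY\CY')\simeq \QCoh(S)\otimes_{\QCoh(\CY)}\QCoh(\CY')$ \cite[Proposition 3.1.9]{Ga}.
\end{itemize}

\sssec{}\label{sss:mathew}
A commutative algebra $B$ in a symmetric monoidal DG category is \emph{descendable} if the thick tensor ideal that it
generates contains the unit. Equivalently, some tensor power of the map $\on{fib}(1\to B)\to 1$ is null.
We use the following facts from \cite[Sect. 3]{Ma}. Descendable maps are stable under composition and base change.
For any module category $\bC$ we have $\bC\simeq\Tot(B^{\otimes \bullet+1}\md(\bC))$. Finally, $\ShvCat$ satisfies descent
along descendable maps of affine DG schemes.

\bigskip
\centerline{\bf Part I: Generalities}

\section{Inf-stacks}\label{s:inf}

\ssec{The definition}

\begin{defn}
An \emph{inf-stack} is an \'etale sheaf $\CY$, locally almost of finite type, such that:
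\begin{itemize}
\item $\CY$ admits deformation theory, and its pro-cotangent complex is a bounded above object $L_\CY\in\QCoh(\CY)$;
\item on reduced affine schemes, $\CY$ is represented by a reduced algebraic stack $\CZ$ of finite type with affine diagonal.
\end{itemize}
We call $\CY$ an \emph{affine inf-scheme} if $\CZ$ is an affine scheme.
\end{defn}

The complex $L_\CY$ is then almost perfect, and we have maps $\CZ\to\CY\to\CY_\dr=\CZ_\dr$.
For a smooth cover $U\to\CZ$ by an affine scheme, put
$$\CY_U:=U_\dr\times_{\CZ_\dr}\CY.$$
This is an affine inf-scheme with reduced part $U$. The map $\CY_U\to\CY$ is a cover with zero cotangent complex.

\sssec{}
A \emph{point} of $\CY$ is a map $y:\Spec(k')\to\CY$ with $k'/k$ finite. Let $G_y$ be its automorphism group in $\CZ$.
The map $\CZ\to\CY$ induces
\begin{equation}\label{e:lie}
\on{Lie}(G_y)=H^{-1}(T_y\CZ)\to H^{-1}(T_y\CY).
\end{equation}

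\ssec{Charts}

\sssec{}
A map $f:\CY'\to\CY$ of inf-stacks is a \emph{nil-isomorphism} if it identifies the reduced parts. It is \emph{formally smooth}
if $L_f$ is perfect of Tor-amplitude $\geq 0$. In the latter case $f$ has the lifting property for square-zero extensions of
affine DG schemes.

A formally smooth nil-isomorphism is surjective on $S$-points for every affine $S$. Indeed, the classical
truncation of $S$ maps to $\CY$ through an affine scheme of finite type. We lift over the reduced part of that scheme, then over its
nilradical, and then along the Postnikov tower of $S$.

\sssec{}\label{sss:charts}
Let $\CY$ be an affine inf-scheme with reduced part $U$. A \emph{chart} of $\CY$ is a formally smooth nil-isomorphism
$X=\Spf(R)\to\CY$, where $R$ is a connective Noetherian DG algebra, complete along $U$.
We use two theorems of Lurie \cite[Theorems 18.2.3.1 and 18.2.5.1, and Sect. 18.2.4]{SAG}.
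\begin{itemize}
\item If $L_{U/\CY}\in\QCoh(U)^{\leq -1}$, then $\CY$ itself has the form $\Spf(R)$.
\item Let $E\to L_{U/\CY}$ be a map with $E$ perfect of Tor-amplitude $\geq 0$ and with cone in $\QCoh(U)^{\leq -1}$.
Then there is a chart $X\to \CY$ with $L_{X/\CY}|_U\simeq E$.
\end{itemize}
Charts therefore exist: represent $L_{U/\CY}$ by a bounded above complex of finite free modules, and let $E$ be its part in degrees $\geq 0$.

\sssec{}\label{sss:obstr}
We also need obstruction theory, in the following form \cite[Chapter 9, Sect. 5]{GR2}. Let $Q\to Q'$ be a nil-isomorphism whose
normal complex $N=T_{Q/Q'}[1]$ is perfect. Then $Q'$ is the union of the infinitesimal neighborhoods $Q^{(n)}$ of $Q$, and
$Q^{(n)}$ is a square-zero extension of $Q^{(n-1)}$ governed by $\Sym^n(N)$.

Suppose that $Q'$ and an inf-stack $F$ lie over a base $X$, with $T_{F/X}$ perfect. The obstruction to extending an $X$-map
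$Q^{(n-1)}\to F$ to $Q^{(n)}$ then lies in $H^1(Q,\Sym^n(N^\vee)\otimes T_{F/X})$. A compatible system of extensions defines a map $Q'\to F$.

Recall also that a nil-isomorphism inducing an isomorphism of cotangent complexes is an isomorphism \cite[Chapter 1, Sect. 8.3]{GR2}.

\ssec{Linear formal moduli problems}

\sssec{}\label{sss:exp}
For $V\in\Vect$, let $\wh V$ be the formal moduli problem attached to the abelian Lie algebra $V[-1]$. It is a commutative group
with tangent complex $V$. Formal groups are equivalent to DG Lie algebras, and the formal group with Lie algebra $\fg$
is functorially isomorphic to $\wh\fg$ as a pointed prestack \cite[Chapter 7, Sect. 3]{GR2}.

\begin{lem}\label{l:linear}
Let $V$ be finite-dimensional and connective. Then $\QCoh(\wh V)\simeq\Sym(V[-1])\md$. The structure sheaf corresponds
to the trivial module, and the fiber at $0$ to the forgetful functor.
\end{lem}

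\begin{proof}
For $\IndCoh$ this is \cite[Chapter 7, Sect. 5]{GR2}. So we must see that $\Upsilon:\QCoh(\wh V)\to\IndCoh(\wh V)$ is an equivalence.
For $V$ in degree $0$, this is \cite[Theorem 10.1.1]{GR1}. In general, $\wh V$ is the geometric realization of
$\wh{V^0}\times(\wh{V^{<0}[-1]})^{\times\bullet}$, and we use induction on the amplitude of $V$.
\end{proof}

\sssec{}\label{sss:even}
Let $W$ be finite-dimensional and concentrated in even degrees $\leq 0$. Then $\Lambda=\Sym(W[-1])$ is a finite-dimensional exterior algebra.
The object $\delta_0:=0_*(k)\in\QCoh(\wh W)$ corresponds to $\Lambda^*$, which is isomorphic to $\Lambda[m]$ for some integer $m$.
We record three consequences.

(a) The object $\delta_0$ is a compact generator. It is a \emph{Koszul complex}, by which we mean a finite tensor product of cones of
maps $\CO[-n]\to\CO$. (It suffices to check this when $\dim W=1$.) In particular $\CO$ generates $\QCoh(\wh W)$,
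and so the projection formula $\delta_0\otimes M\simeq 0_*0^*M$ holds for all $M$.

(b) Let $\Gamma_!:\QCoh(\wh W)\to\Vect$ be the continuous functor that agrees with global sections on compact objects. It corresponds
to $k\otimes_\Lambda(-)[-m]$. We have $\Gamma_!(\delta_0\otimes M)\simeq 0^*M$.

(c) The augmentation of $\Lambda$ gives a map $\rho:\delta_0\to\CO[m]$, and $\Gamma_!(\rho):k\to k\otimes_\Lambda k$ is split injective.

\section{Statements of the results}\label{s:results}

\ssec{The main theorems}

In Sect.~\ref{s:loc} we prove:

\begin{thm}\label{t:loc}
Let $\CY$ be an inf-stack. Then $\bG(\CY,-)$ commutes with colimits and with tensoring by DG categories, and $\bLoc_\CY$ is fully faithful.
\end{thm}

In Sects.~\ref{s:nec}--\ref{s:suff} we prove:

\begin{thm}\label{t:main}
Let $\CY$ be an inf-stack. Consider the conditions:
\begin{itemize}
\item[(i)] the map \eqref{e:lie} is injective at every point $y$;
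\item[(ii)] $H^{-2n}(T_y\CY)=0$ for every point $y$ and every $n\geq 1$.
\end{itemize}

\noindent{\em(a)} If $\CY$ is 1-affine, then {\em(i)} and {\em(ii)} hold.

\noindent{\em(b)} Assume that $L_\CY$ is perfect, or that $H^n(T_y\CY)=0$ for all $y$ and all $n<-2$. If {\em(i)} and {\em(ii)} hold,
then $\CY$ is 1-affine.
\end{thm}

\ssec{Formal quotients}

The following statements are obtained by computing tangent complexes.

\begin{cor} \hfill

\noindent{\em(a)} Let $X$ be a separated DG scheme almost of finite type. Its quotient by any Lie algebroid whose underlying
complex is perfect of Tor-amplitude $\geq 0$ is 1-affine.

\noindent{\em(b)} Let $(\fg,K)$ be a Harish-Chandra pair, with $K$ an affine algebraic group and $\fg\supset\on{Lie}(K)$ a finite-dimensional
Lie algebra. Its classifying prestack is 1-affine.

\noindent{\em(c)} Let $\fg$ be a DG Lie algebra with finite-dimensional total cohomology. Its formal moduli problem is 1-affine
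if and only if $H^n(\fg)=0$ for all negative odd $n$.
\end{cor}

\begin{rem}
Theorem \ref{t:main}(b) also applies to quasi-compact derived algebraic stacks, locally almost of finite type and with affine diagonal.
No eventual coconnectivity is needed, as predicted after \cite[Theorem 2.2.6]{Ga}. This case has a shorter proof, which combines
\cite[Proposition 8.3.2]{Ga} with descendability.
\end{rem}

\ssec{De Rham prestacks}

Since $L_{\CZ_\dr}=0$, the main theorems give the following, which includes \cite[Conjecture 2.6.6]{Ga}.

\begin{cor}
Let $\CZ$ be an algebraic stack of finite type with affine diagonal. Then
$$\bLoc_{\CZ_\dr}:\Dmod(\CZ)\mmod\to\ShvCat(\CZ_\dr)$$
is fully faithful. It is an equivalence if and only if $\CZ$ is Deligne--Mumford.
\end{cor}

In Sect.~\ref{s:dr} we show that the essential image is not defined by a pointwise condition:

\begin{thm}\label{t:image}
Let $\CZ=\BA^1/\BG_m$. There exist $\CA,\CB\in\ShvCat(\CZ_\dr)$ whose restrictions to each of the strata $\pt$ and
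$(\pt/\BG_m)_\dr$ are isomorphic, such that $\CB$ lies in the essential image of $\bLoc_{\CZ_\dr}$ and $\CA$ does not.
\end{thm}

\ssec{Classifying prestacks and loop spaces}

The prestack $BG$ of a derived group $G$ usually does not admit deformation theory, so it needs separate arguments.
These are given in Sect.~\ref{s:BG}.

\begin{thm}\label{t:BG}
Let $G$ be an affine DG group scheme almost of finite type.

\noindent{\em(a)} If $L_G$ is perfect, then $BG$ is 1-affine.

\noindent{\em(b)} If $G$ is the vector group $\Spec\Sym(\bigoplus_{i\geq1}k[2i])$, then $BG$ is not 1-affine.
\end{thm}

\begin{thm}\label{t:monadic}
Let $Z$ be an eventually coconnective affine DG scheme almost of finite type, and let $\iota:\pt\to Z$ be a point with image $z$.
Then the right adjoint $\iota^!$ of $\iota_*:\Vect\to\QCoh(Z)_{\{z\}}$ is monadic.
\end{thm}

By \cite[Theorem 13.2.2]{Ga}, it follows that $B(\pt\times_Z\pt)$ is 1-affine for every such $Z$. So the hypothesis in
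Theorem \ref{t:BG}(a) is not a necessary one.

\section{Continuity of global sections}\label{s:formal}

\ssec{1-concentrated prestacks}

\begin{defn}
A prestack $\CY$ is \emph{1-concentrated} if $\bG(\CY,-)$ commutes with colimits and with tensoring by DG categories.
\end{defn}

Every 1-affine prestack is 1-concentrated.

\begin{lem}\label{l:conc} \hfill

\noindent{\em(a)} If $\CY$ is 1-concentrated, then $\bLoc_\CY$ is fully faithful.

\noindent{\em(b)} Let $f:\CY'\to\CY$ have 1-concentrated fibers. Then $f_\star$ commutes with colimits and with tensoring by DG categories,
and $f_\star\one\otimes\CC\simeq f_\star f^\star\CC$. If $\CY$ is also 1-concentrated, so is $\CY'$.
\end{lem}

\begin{proof}
(a) The unit of the adjunction is an isomorphism on the modules $\QCoh(\CY)\otimes\bD$. These generate $\QCoh(\CY)\mmod$ under colimits.

(b) Colimits and tensor products are computed on each affine $S\to\CY$. This gives the first claim, and hence the last. On $S$,
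the map $f_\star\one\otimes\CC\to f_\star f^\star\CC$ is the unit of the adjunction for the fiber over $S$, so (a) applies.
\end{proof}

\ssec{Left adjointable maps}

The following is a relative form of the method of \cite[Sect. 9.1]{Ga}.

\begin{defn}
A map $f:\CY'\to\CY$ is \emph{left adjointable} if for every $\CC\in\ShvCat(\CY)$ the functor $f^*_\CC:\bG(\CY,\CC)\to\bG(\CY',\CC)$
has a left adjoint $f_\sharp$, and for every morphism $\phi:\CC\to\CC'$ the natural map $f_\sharp\circ\phi\to\phi\circ f_\sharp$ is an isomorphism.
We call $f$ \emph{conservative} if all the functors $f^*_\CC$ are conservative.
\end{defn}

Covers are conservative, by descent.

\begin{lem}\label{l:adj} \hfill

\noindent{\em(a)} Left adjointable maps are stable under composition and base change. A map that becomes left adjointable
(resp., conservative) after base change along a cover is left adjointable (resp., conservative).

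\noindent{\em(b)} If $g$ and $f\circ g$ are left adjointable and $g$ is conservative, then $f$ is left adjointable.

\noindent{\em(c)} Let $f:\CY'\to\CY$ be left adjointable and conservative. If $\CY'$ is 1-concentrated, so is $\CY$.
\end{lem}

\begin{proof}
(a) The claims about composition and about conservativity are immediate. Let $f_T$ be the base change of $f$ along $g:T\to\CY$.
For $\DD\in\ShvCat(T)$ we have $(f_T)^*_\DD=f^*_{g_\star\DD}$, which proves stability under base change.

Suppose that $g$ is a cover with \v{C}ech nerve $T^\bullet$, and that $f_T$ is left adjointable. Then so is each $f_{T^n}$.
Pullback along a structure map $h:T^m\to T^n$ is induced by the morphism $\CC\to h_\star h^\star\CC$ on $T^n$, so it commutes with the left
adjoints. The termwise left adjoints therefore define a left adjoint on totalizations, compatible with every $\phi$.

(b) The functor $g^*$ preserves and reflects limits, so $f^*$ preserves limits and has a left adjoint. The map
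$f_\sharp\circ\phi\to\phi\circ f_\sharp$ is an isomorphism on the image of $g_\sharp$, and this image generates.

(c) Let $\CC=\on{colim}\CC_i$. The adjunctions $(f_\sharp,f^*)$ for the $\CC_i$ are compatible with the transition functors. So they induce
an adjunction of continuous functors
$$\on{colim}\bG(\CY',\CC_i)\rightleftarrows\on{colim}\bG(\CY,\CC_i),$$
in which the image of the left adjoint generates. The left-hand side is $\bG(\CY',\CC)$. By Barr--Beck--Lurie, both
$\on{colim}\bG(\CY,\CC_i)$ and $\bG(\CY,\CC)$ are monadic over it. The comparison functor commutes with the left and with the right adjoints,
so it identifies the two monads and is an equivalence. The same argument applies to $\bG(\CY,\CC)\otimes\bD\to\bG(\CY,\CC\otimes\bD)$.
\end{proof}

\bigskip
\centerline{\bf Part II: The Criterion}

\section{Full faithfulness of $\bLoc$}\label{s:loc}

\ssec{Formally smooth maps}

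\begin{prop}\label{p:smooth}
A formally smooth nil-isomorphism $f:\CY'\to\CY$ of affine inf-schemes is left adjointable.
\end{prop}

\begin{proof}
Let $U$ be the common reduced part. Say that $\CY$ has \emph{level $\leq n$} if $L_{U/\CY}\in\QCoh(U)^{\leq n}$. We use induction on
a bound $n\geq-1$ for the levels of $\CY$ and $\CY'$.

If $n=-1$, both are affine formal schemes and $L_f$ is a vector bundle. Formal smoothness provides a section of $f$. Lifting its conormal bundle
to the ideal of the section, we identify $\CY'$ with the formal completion of a vector bundle over $\CY$ along its zero section.
By local duality, $f^*:\QCoh(\CY)\to\QCoh(\CY')$ has a $\QCoh(\CY)$-linear left adjoint. It is given by sections with support on the zero section,
twisted by the relative dualizing complex. We conclude by (G1) and (G3).

Let $n\geq0$, and choose a chart $X\to\CY'$. It is also a chart of $\CY$. We have
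$$L_{U/X\times_\CY X}\simeq\Cone(L_{U/\CY}\to L_{U/X}\oplus L_{U/X}),$$
so $X\times_\CY X$ has level $\leq n-1$. By induction, $X\times_\CY X\to X$ is left adjointable. By Lemma \ref{l:adj}(a), so is the cover $X\to\CY$.
The same holds for $X\to\CY'$. Now apply Lemma \ref{l:adj}(b).
\end{proof}

\ssec{Proof of Theorem \ref{t:loc}}

By Lemma \ref{l:conc}(a), we must show that $\CY$ is 1-concentrated. Fix a smooth affine cover $U\to\CZ$ of its reduced part.

\sssec{Step 1}
Suppose that $\CY$ is an affine inf-scheme. A chart $X\to\CY$ is left adjointable and conservative, and $X$ is 1-affine.
So Lemma \ref{l:adj}(c) applies.

\sssec{Step 2}
Suppose that $\CY=\CZ_\dr$. Resolution of singularities is functorial for smooth maps \cite{Wl}. Hence there is a proper schematic surjection
$\wt\CZ\to\CZ$ with $\wt\CZ$ smooth. This stack has affine diagonal, so it is 1-affine by (G1). By Lemma \ref{l:adj}, it suffices to show that both maps
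$$\wt\CZ\to\wt\CZ_\dr\to\CZ_\dr$$
become left adjointable and conservative after base change along covers.

Let $\wt U\to\wt\CZ$ be a smooth affine cover. Over $\wt U_\dr$, the first map becomes a formally smooth nil-isomorphism of affine inf-schemes.
So it is a cover, and Proposition \ref{p:smooth} applies.

Over $U_\dr$, the second map is induced by a proper surjection of schemes $r:U_1\to U$. The functor $r^!$ on D-modules is conservative, and its
left adjoint $r_*$ is $\Dmod(U)$-linear. Thus the image of $r_*$ generates, and this remains true after tensoring over $\Dmod(U)$.
We conclude by (G1) and (G3).

\sssec{Step 3}
In general, we apply Lemma \ref{l:conc}(b) to $\CY\to\CZ_\dr$. By descent we may replace $\CZ_\dr$ by the image of $U_\dr$, and $\CY$ by the preimage of
that image. The fibers then have the form $S\times_{U_\dr}\CY_U$.

Such a prestack maps to $\CY_U$, which is 1-concentrated by Step 1. The fiber of this map over an affine $T$ is $S\times_{U_\dr}T$.
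This is the formal completion of $S\times T$ along a finitely generated ideal, so it is 1-affine. By Lemma \ref{l:conc}(b) again,
$S\times_{U_\dr}\CY_U$ is 1-concentrated. \qed

\section{Necessity of the conditions}\label{s:nec}

In this section we prove Theorem \ref{t:main}(a).

\ssec{The loop group}

\sssec{}
Let $\CY$ be 1-affine and let $y$ be a point. By (G2) we may extend scalars, and so assume that $y$ is defined over $k$. Put
$$\Omega=\pt\times_\CY\pt,\qquad G=G_y,\qquad\fg=T_y\CY[-1].$$
By (G4), $\QCoh(\Omega)\simeq\Vect\otimes_{\QCoh(\CY)}\Vect$. Hence \emph{$\CO_\Omega$ generates $\QCoh(\Omega)$}.
This is the only consequence of 1-affineness that we use.

The reduced part of $\Omega$ is $G$. The formal completion $\wh\Omega$ of $\Omega$ at the unit $e$ is the formal group with Lie algebra $\fg$.

\ssec{The two conditions}

\sssec{Proof of {\em(ii)}}
The restriction $\QCoh(\Omega)\to\QCoh(\wh\Omega)$ is essentially surjective, since it identifies sheaves supported at $e$ with $\QCoh(\wh\Omega)$
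\cite[Proposition 4.1.3]{Ga}. Suppose that $H^{-2n}(T_y\CY)\neq0$ with $n\geq1$. Then $V=k[2n-1]$ is a retract of $\fg$, so $\wh V$ is a retract of
$\wh\Omega$ by Sect.~\ref{sss:exp}. It follows that $\CO$ generates $\QCoh(\wh V)$.

By Lemma \ref{l:linear}, this says that $k$ generates $k[u]\md$, where $\deg(u)=2-2n$. That is false, because $\Hom_{k[u]}(k,k[u,u^{-1}])=0$.

\sssec{Proof of {\em(i)}}
Suppose that $\xi\neq0$ lies in the kernel of $\on{Lie}(G)\to H^0(\fg)$. The Lie algebra $k\xi$ is free on one generator, so the homomorphism
$\wh\BG_a\to G\to\Omega$ defined by $\xi$ is trivial. Therefore $G\to\Omega$ factors through a map
$$h:T:=G/\wh\BG_a\to\Omega,$$
which is the identity on reduced parts. An object of $\QCoh(T)$ is an $\CO(G)$-module with a connection along the invariant vector field $\xi$.

The action of $\xi$ on $\CO(G)$ is locally finite. Its eigenvalues lie in a finitely generated subgroup of $\overline k$, namely the one generated
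by the eigenvalues on a faithful representation. Choose $\lambda\in\mathbb Q$ outside this subgroup. Let $N\in\QCoh(T)$ be $\CO(G)$ with the
connection $\xi+\lambda$. This operator is invertible, so $\Hom(\CO_T,N)=0$.

Let $\Gamma_e\CO$ denote local cohomology at $e$. The object $\Gamma_e\CO_T=h^*(\Gamma_e\CO_\Omega)$ lies in the subcategory generated by $\CO_T$.
Hence $\Hom(\Gamma_e\CO_T,N)=0$. But this complex is the fiber of $\xi+\lambda$ acting on the completed local ring $\wh\CO_{G,e}$.
In formal coordinates with $\xi=\partial/\partial x_1$, the kernel contains $\exp(-\lambda x_1)$. This is a contradiction. \qed

\section{The structure of the groupoid}\label{s:groupoid}

In this section and the next, $\CY$ satisfies the hypotheses of Theorem \ref{t:main}(b), including (i) and (ii).
We are thus in the \emph{perfect case}, where $L_\CY$ is perfect, or in the \emph{truncated case}, where every $T_y\CY$ lies in degrees $\geq-1$.
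We may assume that $\CZ$ is connected.

\ssec{Choosing the chart}

\begin{lem}\label{l:chart}
There exist a smooth affine cover $U\to\CZ$, a chart $X=\Spf(R)$ of $\CY_U$, and a finite-dimensional graded vector space $W$
in even degrees $\leq0$, such that $T_{U/\CZ}$ is free and
$$\Cone(T_{U/\CZ}\to T_{X/\CY}|_U)\simeq\CO_U\otimes W.$$
In the truncated case, $W$ lies in degree $0$.
\end{lem}

\begin{proof}
Start with any smooth affine cover $U$. Let $v\in U$ be a closed point, with image $y$. Since $T_vU$ lies in degrees $\geq0$, we have
$$H^{-j}(T_v(U/\CY))\simeq H^{-j-1}(T_y\CY),\qquad j\geq1.$$
Near $v$, represent $L_{U/\CY}$ by a complex of finite free modules that is minimal at $v$ in degrees $\geq-1$. By (ii), its terms of positive odd
degree vanish. In the truncated case, all its terms of positive degree vanish. Replace $U$ by a finite disjoint union of such neighborhoods.
Then Sect.~\ref{sss:charts} gives a chart $X$ such that, on each component, $T_{X/\CY}|_U$ is a sum of free modules in even degrees $\leq0$.

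The vector bundle $T_{U/\CZ}$ maps to the summand of degree $0$. At each closed point $v$ we have a map of exact sequences
$$
\CD
0 @>>> H^{-1}(T_y\CZ) @>>> H^0(T_v(U/\CZ)) @>>> H^0(T_vU) \\
@. @VVV @VVV @VVV \\
0 @>>> H^{-1}(T_y\CY) @>>> H^0(T_v(X/\CY)) @>>> H^0(T_vX).
\endCD
$$
The left vertical arrow is injective by (i), and the right one because $U\to X$ is a closed embedding. So $T_{U/\CZ}$ is a subbundle.
After refining $U$, both this subbundle and the quotient are free on each component.

It remains to make the ranks independent of the component. In negative degrees they equal $\dim H^{-j-1}(T_y\CY)$, so they are locally constant on $\CZ$,
and hence constant. The other two ranks can be equalized by multiplying components of $X$ by copies of $\BA^1$ and of the formal disc.
\end{proof}

We fix these data, and write $\pi:X\to\CY$ for the resulting cover.

\ssec{Removing odd cohomology}

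Odd cohomology of $R$ can obstruct the existence of coordinates on $X\times_\CY X$. We remove it by a descendable extension.

\begin{lem}\label{l:even}
In the perfect case, there is a descendable map $R\to R'$, almost of finite presentation, where $R'$ is connective and has only even cohomology.
\end{lem}

\begin{proof}
Choose a map $R_0\to R$, surjective on $H^0$, where $R_0$ is the completion of a polynomial ring along an embedding of $U$.
The complex $L_{R/R_0}$ is almost perfect, and its restriction to $U$ is perfect because $L_X$ is. Since $U$ contains all closed points of $\Spec(R)$,
the complex $L_{R/R_0}$ is perfect. By \cite[Theorem 7.4.3.18]{HA}, $R$ is a compact $R_0$-algebra. It is therefore a retract of an algebra $R_n$, where
$$R_0\subset R_1\subset\dots\subset R_n,\qquad R_{j+1}=R_j[z_j],\quad dz_j\in R_j,\quad\deg(z_j)\leq0.$$
The split map $R\to R_n$ is descendable.

We construct descendable maps $R_j\to B_j$, where $B_j$ is a finitely generated graded $R_0$-algebra in even degrees $\leq0$, with zero differential.
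Take $B_0=R_0$. Let $f\in B_j$ be the image of $dz_j$. By base change, $R_{j+1}\to B_j[z_j]$ is descendable.

If $z_j$ is even, then $f=0$, and we put $B_{j+1}=B_j[z_j]$. If $z_j$ is odd, we put $B_{j+1}=B_j/(f)$. The kernel of $B_j[z_j]\to B_{j+1}$ is then
quasi-isomorphic to its submodule $\on{Ann}(f)\cdot z_j$, which is a $B_{j+1}$-module. So $B_j[z_j]$ is an extension of two $B_{j+1}$-modules, and
the map is descendable. Finally, put $R'=B_n$.
\end{proof}

\sssec{}
In the truncated case, put $R'=R$. In both cases, let
$$X'=X\times_{\Spec(R)}\Spec(R'),\qquad u:X'\to X,\qquad\pi'=\pi\circ u,\qquad F=X'\times_\CY X.$$
Let $p:F\to X'$ and $q:F\to X$ be the projections. Let $\sigma:X'\to F$ be the graph of $u$, a section of $p$.

\ssec{Splitting the groupoid}

\begin{prop}\label{p:split}
There is an isomorphism $F\simeq Q\times\wh W$ over $X'$, where $Q\to X'$ is smooth and affine with free relative tangent bundle.
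It takes $\sigma$ to $(\sigma_0,0)$ for a section $\sigma_0$ of $Q$.
\end{prop}

\begin{proof}
Let $U'$ be the reduced part of $X'$. The reduced part of $F$ is $Q_0=U'\times_\CZ U$. It is affine because $\CZ$ has affine diagonal, and it is smooth
over $U'$ with free relative tangent bundle. Smooth affine schemes lift along nilpotent extensions, so $Q_0$ extends to a smooth affine $Q\to X'$.
Since $p$ is formally smooth, $Q_0\to F$ extends to an $X'$-map $Q\to F$.

The algebra $\Gamma(Q,\CO)$ is connective and flat over $R'$. Let $M$ be a finite-dimensional graded vector space, placed in even degrees in the perfect
case and in degree $0$ in the truncated case. Then
\begin{equation}\label{e:van}
H^1(Q,\CO\otimes M)=0.
\end{equation}

The perfect complex $N=\Cone(T_{Q/X'}\to T_{F/X'}|_Q)$ restricts to $\CO\otimes W$ on $Q_0$, by Lemma \ref{l:chart}. Lift a basis of its top cohomology,
take the cone, and repeat. This exhibits $N$ as an iterated extension of the objects $\CO_Q\otimes W^{j}[-j]$. By \eqref{e:van} the extensions split, and so does
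the triangle defining $N$. Thus
\begin{equation}\label{e:tangent}
T_{F/X'}|_Q\simeq T_{Q/X'}\oplus(\CO_Q\otimes W).
\end{equation}

We now extend $Q\to F$ along $Q\times 0\to Q\times\wh W$, using Sect.~\ref{sss:obstr}. On the first infinitesimal neighborhood we use the second summand
of \eqref{e:tangent}. The further obstructions lie in $H^1(Q,\Sym^n(W^*)\otimes T_{F/X'})$, and they vanish by \eqref{e:van} and \eqref{e:tangent}.

The resulting map $Q\times\wh W\to F$ is a nil-isomorphism and induces an isomorphism of tangent complexes relative to $X'$. So it is an isomorphism.
If $\sigma=(\sigma_0,\sigma_1)$, we compose it with translation by $\sigma_1$.
\end{proof}

\sssec{}\label{sss:koszul}
We have $\QCoh(F)\simeq\QCoh(Q)\otimes\QCoh(\wh W)$. Consider the objects
$$a=\CO_Q\boxtimes\delta_0,\qquad\delta=(\sigma_0)_*\CO\boxtimes\delta_0,\qquad c=(\sigma_0)_*\CO\boxtimes\CO_{\wh W}[m].$$
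The maps $\CO_Q\to(\sigma_0)_*\CO$ and $\rho:\delta_0\to\CO[m]$ give a commutative square
\begin{equation}\label{e:square}
\CD
a @>>> \delta \\
@VVV @VVV \\
\CO_F[m] @>>> c.
\endCD
\end{equation}

Choose functions on $Q$ that vanish along $\sigma_0$ and give a basis of its conormal bundle. Their derived zero locus contains $\sigma_0(X')$ as an open and
closed part. Combining this with Sect.~\ref{sss:even}(a), we see that \emph{$\delta$ is a direct summand of a Koszul complex $K\in\QCoh(F)$}.

\section{Sufficiency of the conditions}\label{s:suff}

In this section we prove Theorem \ref{t:main}(b). By Theorem \ref{t:loc}, it is enough to show that $\bG(\CY,-)$ reflects isomorphisms.

\ssec{The direct image $\pi_!$}

\sssec{}
Let $\CY^0\subset\CY$ be the subprestack of points that lift to $X'$. Then $\ShvCat(\CY)\simeq\ShvCat(\CY^0)$. Indeed, by \'etale descent we may first
replace $\CY$ by the image of $X$. For an affine $S$ mapping to that image, the sieve $S\times_\CY\CY^0$ contains a descendable map
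$S\times_XX'\to S$, and Sect.~\ref{sss:mathew} applies.

\sssec{}
Put $\CP=\pi_\star\one$. We construct a morphism $\pi_!:\CP\to\one$ in $\ShvCat(\CY)$. It suffices to do so over $\CY^0$.

For an affine $S\to\CY^0$, let $p_S:F_S=S\times_\CY X\to S$ be the projection. A lift of $S$ to $X'$ identifies $F_S$ with $Q_S\times\wh W$,
where $Q_S$ is affine. Hence $\QCoh(F_S)$ has the compact generator $\CO\boxtimes\delta_0$, and pullback along any $S'\to S$ preserves compact objects.

The right adjoint $(p_S)_*$ of $p_S^*$ need not be continuous. However, it sends the generator to $\Gamma(Q_S,\CO)$, so its base change maps are isomorphisms
on compact objects. The functors
$$(p_S)_*:\QCoh(F_S)^c\to\QCoh(S)$$
do not depend on the lift. They are linear over perfect complexes on $S$, and by the above they are natural in $S$. Their ind-extensions define $\pi_!$.

\sssec{}\label{sss:st}
On $X'$, the morphism $\pi_!$ is the functor
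$$p_!=(Q\to X')_*\otimes\Gamma_!:\QCoh(F)\to\QCoh(X').$$
By Sect.~\ref{sss:even}(b), there is a $\QCoh(X')$-linear isomorphism
\begin{equation}\label{e:delta}
p_!(\delta\otimes-)\simeq\sigma^*.
\end{equation}
In particular $p_!(\delta)\simeq\CO_{X'}$. The map $p_!(a)\to p_!(\delta)$ has a section $s$, given by the function $1$ on $Q$.
The map $p_!(\delta)\to p_!(c)$ has a retraction $t$, by Sect.~\ref{sss:even}(c).

\ssec{Integral transforms}

\sssec{}
Each $F_S$ is affine over $\wh W$, so it is 1-concentrated by Theorem \ref{t:loc} and Lemma \ref{l:conc}(b). Hence
$\pi_\star\pi^\star\DD\simeq\CP\otimes\DD$ for every $\DD\in\ShvCat(\CY)$, and $\pi_!$ induces a morphism $\pi_\star\pi^\star\DD\to\DD$.
We keep the names $\pi_!$ and $p_!$ for its values on $\CY$ and on $X'$.

An object $y\in\bG(X,\DD)$ is a morphism $\one\to\pi^\star\DD$. It therefore defines a morphism
$$\wh y:\CP\to\pi_\star\pi^\star\DD\to\DD.$$
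For $M\in\QCoh(F)=\bG(X',\CP)$, define
$$\sT_M:\bG(X,\DD)\to\bG(X',\DD),\qquad\sT_M(y)=\wh y(M)=p_!(M\otimes q^*y).$$

\sssec{}
For $w\in\bG(\CY,\DD)$ and $N\in\QCoh(X)$, we have isomorphisms
\begin{align}
\sT_{\CO}(y)&\simeq\pi'^*(\pi_!y), \label{e:T1}\\
\sT_M(\pi^*w)&\simeq p_!(M)\otimes\pi'^*w, \label{e:T2}\\
\sT_{\delta\otimes q^*N}(y)&\simeq u^*(N\otimes y). \label{e:T3}
\end{align}
They are natural in all variables, including $\DD$. The first holds because $\wh y$ commutes with $\pi'^*$, and the second by the definition of $p_!$
with coefficients. The third is \eqref{e:delta} tensored with $\bG(X',\DD)$. For $M=\delta$ and $N=\CO$, the last two isomorphisms agree.

\ssec{Matrix coefficients}

\begin{prop}\label{p:lift}
Let $\phi:\CC\to\DD$ be a morphism in $\ShvCat(\CY)$ such that $\bG(\CY,\phi)$ is an equivalence. Let $w_1,w_2\in\bG(\CY,\CC)$, and let
$f:\pi^*\phi(w_1)\to\pi^*\phi(w_2)$ be a map in $\bG(X,\DD)$. Then $u^*(f)$ is the image under $\phi$ of a map $\pi'^*w_1\to\pi'^*w_2$.
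\end{prop}

\begin{proof}
Put $y_i=\pi^*\phi(w_i)$. For $M=\delta$ and for $M=\CO_F[m]$, use \eqref{e:square} and \eqref{e:T2} to form the composite
$$u^*y_1\xrightarrow{s}\sT_a(y_1)\to\sT_M(y_1)\xrightarrow{\sT_M(f)}\sT_M(y_2)\to\sT_c(y_2)\xrightarrow{t}u^*y_2.$$
The two composites are homotopic, because $\sT$ is a bifunctor and \eqref{e:square} commutes.

For $M=\delta$, the composite is $u^*(f)$, by \eqref{e:T3} and the choice of $s$ and $t$.

For $M=\CO_F[m]$, the middle arrow is $\pi'^*(\pi_!f)[m]$, by \eqref{e:T1}. Here $\pi_!f$ is a map in $\bG(\CY,\DD)$ between the objects
$\phi(\pi_!\pi^*w_i)$, so it comes from $\bG(\CY,\CC)$. The other four arrows do not involve $f$, and are the images of the corresponding arrows for $\CC$.
\end{proof}

\begin{cor}\label{c:kernel}
Let $K$ be the Koszul complex of Sect.~\ref{sss:koszul}. Then $K\otimes q^*(u_*\CO_{X'})$ is isomorphic to $\mu(e)$ for some object $e$, where $\mu$ is the functor
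$$\QCoh(X')\otimes_{\QCoh(\CY)}\QCoh(X)\to\QCoh(F).$$
\end{cor}

\begin{proof}
Let $\DD=\pi'_\star\one$, and let $\phi:\bLoc_\CY(\QCoh(X'))\to\DD$ be the counit. By Theorem \ref{t:loc}, $\bG(\CY,\phi)$ is an equivalence.
We have $\bG(X,\DD)=\QCoh(F)$. The value of $\phi$ on $X'$ is the symmetric monoidal functor
$$\mu':\QCoh(X')\otimes_{\QCoh(\CY)}\QCoh(X')\to\QCoh(X'\times_\CY X'),$$
and $u^*$ is pullback along $\on{id}\times u:X'\times_\CY X'\to F$.

Apply Proposition \ref{p:lift} with $w_1$ and $w_2$ shifts of $\CO_{X'}$. Each of the maps $\CO_F[-n]\to\CO_F$ that define $K$ lifts through $\mu'$ after this
pullback. Let $e'$ be the tensor product of the cones of the lifts. Then $\mu'(e')\simeq(\on{id}\times u)^*K$. Since $u$ is affine, base change and
the projection formula show that $e=(\on{id}\otimes u_*)(e')$ has the required image.
\end{proof}

\ssec{Proof of Theorem \ref{t:main}(b)}

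\sssec{Step 1}
For $\DD\in\ShvCat(\CY)$, consider the endofunctor $\sT=u_*\circ\sT_{\mu(e)}$ of $\bG(X,\DD)$. It has two properties, both natural in $\DD$.

First, it factors through the category
$$\bE(\DD):=\QCoh(X')\otimes_{\QCoh(\CY)}\bG(\CY,\DD).$$
Indeed, $\mu$ is the value on $X'$ of the counit for $\CP$. The counit is natural with respect to $\wh y:\CP\to\DD$. So $\sT_{\mu(e)}(y)$ is the image of
$\bE(\wh y)(e)$ under $\bE(\DD)\to\bG(X',\DD)$.

Second, let $B=R'\otimes_RR'$, a descendable $R$-algebra. Since $\delta$ is a summand of $K$, formula \eqref{e:T3} shows that the functor
$y\mapsto B\otimes_Ry$ is a summand of $\sT$.

\sssec{Step 2}
Let $\phi:\CC\to\DD$ be such that $\bG(\CY,\phi)$ is an equivalence. Then $\bE(\phi)$ is an equivalence. Put $\phi_X=\bG(X,\phi)$.
For $x,y\in\bG(X,\CC)$, put
$$C(x,y)=\Cone\bigl(\Hom(x,y)\to\Hom(\phi_Xx,\phi_Xy)\bigr).$$
The map $C(x,y)\to C(\sT x,\sT y)$ induced by $\sT$ is null, since it factors through the corresponding cone for $\bE(\phi)$.
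Passing to the summand, the map $C(x,y)\to C(B\otimes x,B\otimes y)$ is null. Now restrict along $x\to B\otimes x$. We find that the map
$$C(x,y)\to C(x,B\otimes y)$$
induced by $y\to B\otimes y$ is null.

If $y=B\otimes y_0$, the last map is also split injective, so $C(x,y)=0$. By descendability, every object of $\bG(X,\CC)$ lies in the thick subcategory
generated by objects of this form. Hence $C$ vanishes identically, and $\phi_X$ is fully faithful.

\sssec{Step 3}
The essential image of $\phi_X$ is now a thick subcategory. For $y\in\bG(X,\DD)$ it contains $\sT y$, because $\bE(\phi)$ is essentially surjective.
So it contains $B\otimes y$, and by descendability it contains everything. Thus $\phi_X$ is an equivalence.
Since $X$ is 1-affine and $\pi$ is a cover, $\phi$ is an isomorphism. \qed

\bigskip
\centerline{\bf Part III: De Rham Prestacks and Classifying Prestacks}

\section{The essential image for $\BA^1/\BG_m$}\label{s:dr}

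In this section we prove Theorem \ref{t:image}. Put $\CY=(\BA^1/\BG_m)_\dr$. Let $j$ and $i$ be the inclusions of its open and closed strata.
We use left D-modules.

\ssec{The two sheaves of categories}

\sssec{}
Let $\CP$ be the direct image of $\one$ along $\BA^1_\dr\to\CY$. Then $\bG(\CY,\CP)=\Dmod(\BA^1)$ and $\bG(\BA^1_\dr,\CP)=\Dmod(\BA^1\times\BG_m)$.
The sheaf $i^\star\CP$ corresponds to the regular representation $\Dmod(\BG_m)$ of $(\BG_m)_\dr$. Let $\CP_0\subset i^\star\CP$ correspond to the
subcategory $\Dmod(\BG_m)_0$ generated by $\CO$. Define
$$\CA=\CP\underset{i_\star i^\star\CP}\times i_\star\CP_0,\qquad\CB=j_\star j^\star\CP\oplus i_\star\CP_0.$$
Both restrict to $j^\star\CP$ on the open stratum and to $\CP_0$ on the closed one.

Every global section of $i^\star\CP$ has constant underlying D-module, and so lies in $\CP_0$. Hence $\bG(\CY,\CA)=\Dmod(\BA^1)$.

\sssec{}
By Theorem \ref{t:loc}, the essential image of $\bLoc_\CY$ is closed under colimits, retracts and tensoring by DG categories. It contains
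$j_\star\one$ and $i_\star\one$, which are retracts of $\one$. So it contains $j_\star j^\star\CP=j_\star\one\otimes\Dmod(\BG_m)$.

The morphism $\one\to\CP_0$ has a continuous conservative right adjoint, given by de Rham cohomology along $\BG_m$. By Barr--Beck--Lurie, $\CP_0$ is the
sheaf of modules over an algebra in $\Dmod(\pt/\BG_m)$. It is therefore a colimit of sheaves of the form $\one\otimes\bD$. By Lemma \ref{l:conc}(b),
$i_\star\CP_0$ is a colimit of sheaves $i_\star\one\otimes\bD$. Thus $\CB$ lies in the essential image.

\ssec{The obstruction}

\sssec{}
Suppose that $\CA$ lies in the essential image. Then
$$\bG(\BA^1_\dr,\CA)\simeq\Dmod(\BA^1)\otimes_{\Dmod(\BA^1/\BG_m)}\Dmod(\BA^1).$$
In the geometric realization of a simplicial DG category, every object $x$ equals $|\on{ins}_\bullet\on{ins}_\bullet^R(x)|$, where $\on{ins}_n$ is the functor
from the $n$-th term. Each $\on{ins}_n$ factors through $\on{ins}_0$. In our case, $\on{ins}_0$ is pullback along
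$$\BA^1\times\BG_m\to\BA^2,\qquad(z,t)\mapsto(z,tz).$$
This map contracts the curve $D=\{z=0\}$ to a point. Passing to skeleta, we conclude that every object of $\bG(\BA^1_\dr,\CA)$ is a sequential colimit of objects
$N$ with the following property: $N|_D$ lies in the thick subcategory generated by the objects $\CO_D\otimes V$, $V\in\Vect$.

\sssec{}
Put $\ell=\log t$, and consider the D-modules
$$L=k[t^{\pm1}][\ell]\ \text{ on }D,\qquad M=L[\![z]\!]\ \text{ on }\BA^1\times\BG_m.$$
We have $M|_D=L\in\Dmod(\BG_m)_0$, so $M\in\bG(\BA^1_\dr,\CA)$. The operator $\nu=\partial/\partial\ell$ is an endomorphism of $L$ and of $M$.

Since $M$ is $z$-adically complete, it is right orthogonal to D-modules on which $z$ is invertible. Hence $\Hom(N,M)\simeq\Hom(N|_D,L)$ for every $N$.
The de Rham cohomology of $L$ is spanned by $1$, and $\nu(1)=0$. So, for $N$ with the property above, $\nu$ acts nilpotently on $H^*\Hom(N,M)$.
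In particular, the image of $H^0(N)$ under any map $N\to M$ is killed by a power of $\nu$.

Since $M$ is a sequential colimit of such objects $N$, each of its elements is killed by a power of $\nu$. This fails for $\sum_n\ell^nz^n$. \qed

\section{Derived groups and infinitesimal loop spaces}\label{s:BG}

\ssec{Proof of Theorem \ref{t:BG}(a)}

\sssec{Step 1}
Let $G_0$ be the classical truncation of $G$, a smooth affine group. Let $\fg$ be a DG Lie algebra representing the Lie algebra of $G$.
Its cohomology is finite-dimensional and lies in degrees $\geq0$. As in the deformation theory of Goldman and Millson, choose a complement $C\subset\fg^1$ to $d\fg^0$,
and consider the subalgebra $\fh=C\oplus\fg^{\geq2}$. Its cohomology is $H^{\geq1}(\fg)$.

The formal group $H$ of $\fh$ is the affine DG scheme $\Spec\Sym(\fh^*)$, and it maps homomorphically to $G$. The multiplication maps
$G_0\times H\to G$ and $H\times G_0\to G$ are isomorphisms on classical truncations and on tangent complexes. Hence they are isomorphisms. So
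$$f:BH\to BG\qquad\text{and}\qquad g:BG_0\to BG$$
are affine covers, whose fibers over $\pt$ are $G_0$ and $H$ respectively.

\sssec{Step 2}
We show that $BH$ is 1-affine, by induction on $\dim H^*(\fh)$. Let $n\geq1$ be the lowest degree of $H^*(\fh)$. In a minimal $L_\infty$-model of $\fh$,
all brackets take values in degrees $>n$. So there is a map from $\fh$ to the abelian Lie algebra $H^n(\fh)[-n]$ inducing the identity on $H^n$.

By Sect.~\ref{sss:exp}, the corresponding homomorphism $H\to H''$ has a section as a map of prestacks. Let $H'$ be its kernel. The fibers of $BH\to BH''$ are then
$S\times BH'$, and these are 1-affine by induction and (G2). The group $H''$ is a finite-dimensional vector group in a single degree, so $BH''$ is 1-affine
by \cite[Theorem 2.5.10]{Ga}. Now apply (G2).

\sssec{Step 3}
We show that $A=f_*\CO\in\Rep(G)$ is descendable. We deduce this from a bound on Ext groups, as Hall does for algebraic stacks in \cite{Ha}.

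Let $M\in\Rep(G)$ have underlying vector space in degree $0$. Put $I=\on{fib}(k\to g_*\CO)$; it is connective because $H^0(\CO_H)=k$.
By descent along $g$, the complex $\Hom_G(M,k)$ is the limit of a tower with successive fibers
$$\Hom_G(M,g_*\CO\otimes I^{\otimes n})=\Hom_{G_0}(M,I^{\otimes n}).$$
The category $\Rep(G_0)$ is left-complete and has finite global dimension. Hence there is an $r$, independent of $M$, such that $H^n\Hom_G(M,k)=0$ for $n\geq r$.

Now $\overline A=\Cone(k\to A)$ lies in degree $0$. Taking $M=\overline A{}^{\otimes r}$, we see that $(\overline A[-1])^{\otimes r}\to k$ is null, as required.

\sssec{Step 4}
The terms of the \v{C}ech nerve of $f$ are affine over $BH$, hence 1-affine. So for $\bC\in\Rep(G)\mmod$ we have, by Sect.~\ref{sss:mathew},
$$\bG(BG,\bLoc(\bC))\simeq\Tot\bigl(A^{\otimes\bullet+1}\md(\bC)\bigr)\simeq\bC.$$
Since $f$ is affine, we also have $\bG(BH,\CC)\simeq A\md(\bG(BG,\CC))$ for every $\CC\in\ShvCat(BG)$. As $BH$ is 1-affine and covers $BG$, it follows that
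$\bG(BG,-)$ reflects isomorphisms. Hence $BG$ is 1-affine. \qed

\ssec{Proof of Theorem \ref{t:BG}(b)}

This is a graded version of the argument in \cite[Sect. 7.3]{Ga} for an infinite product of copies of $\BG_a$. The grading is what makes the group almost of finite type.

\sssec{}
Suppose that $BG$ is 1-affine. By \cite[Proposition 10.4.4]{Ga}, direct images identify $\Rep(G)$ with the geometric realization of
$\QCoh(G^{\times\bullet})$. In particular, the regular representation $\CO_G$ generates $\Rep(G)$. So it suffices to show that $\Hom_G(\CO_G,k)=0$.

This complex is the totalization of the cosimplicial graded vector space $\Hom(\CO_G,\CO_G^{\otimes\bullet})$. Each graded piece of $\CO_G^{\otimes n}$ is
finite-dimensional. By graded duality, the cosimplicial cohomology is the graded $\on{Ext}_{P}(k,P)$, where $P$ is the graded dual algebra of $\CO_G$.
Now $P$ is a polynomial ring in infinitely many variables. These form an infinite regular sequence that annihilates $k$, so all the Ext groups vanish.
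Hence the totalization is zero. \qed

\ssec{Proof of Theorem \ref{t:monadic}}

\sssec{}
Write $Z=\Spec(R)$. Let $K$ be the Koszul complex on generators of the ideal of $z$. It is a compact generator of $\QCoh(Z)_{\{z\}}$.
Since $R$ is eventually coconnective, $K$ has finite-dimensional total cohomology. So it lies in the thick subcategory generated by $k$.
Therefore $\iota^!=\Hom_R(k,-)$ is conservative.

\sssec{}
By Barr--Beck--Lurie, it remains to show that $\iota^!$ preserves the realization of any $\iota^!$-split simplicial object $M_\bullet$.
Call a simplicial $R$-module \emph{ind-constant} if its sequence of skeleta is constant as an ind-object. Such objects form a thick subcategory that contains the split ones.
Their realizations are preserved by every exact functor (compare \cite[Sect. 3]{Ma}).

The simplicial $R$-module $\Hom_R(k,M_\bullet)=\iota_*\iota^!M_\bullet$ is split. Hence $\Hom_R(K,M_\bullet)$ is ind-constant. Since $K$ is compact, the functor
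$$\Hom_R(K\otimes_Rk,-)=\Hom_R(k,\Hom_R(K,-))$$
preserves the realization of $M_\bullet$. Finally, $k$ is a direct summand of $K\otimes_Rk$, so $\iota^!$ preserves it too. \qed

\begin{thebibliography}{PPS}

\bibitem[Be]{Be} D.~Beraldo, \emph{Loop group actions on categories and Whittaker invariants}, Adv. Math. 322 (2017); arXiv:1310.5127.

\bibitem[BLR]{BLR} D.~Beraldo, K.~Lin and W.~Reeves, \emph{Coherent sheaves, sheared D-modules, and Hochschild cochains}, arXiv:2410.10692.

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, Contemp. Math. 643 (2015); arXiv:1306.4304.

\bibitem[GR1]{GR1} D.~Gaitsgory and N.~Rozenblyum, \emph{DG indschemes}, Contemp. Math. 610 (2014).

\bibitem[GR2]{GR2} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol. II: Deformations, Lie theory and formal geometry},
Math. Surveys Monogr. 221, AMS, 2017.

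\bibitem[Ha]{Ha} J.~Hall, \emph{Further remarks on derived categories of algebraic stacks}, arXiv preprint, 2022.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Ma]{Ma} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[PPS]{PPS} J.~Pascaleff, E.~Pavia and N.~Sibilla, \emph{Higher Koszul duality and $n$-affineness}, arXiv:2504.16935.

\bibitem[St1]{St1} G.~Stefanich, \emph{Tannaka duality and 1-affineness}, arXiv:2311.04515.

\bibitem[St2]{St2} G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks}, arXiv:2509.14231.

\bibitem[Wl]{Wl} J.~W{\l}odarczyk, \emph{Simple Hironaka resolution in characteristic zero}, J. Amer. Math. Soc. 18 (2005).

\end{thebibliography}

\end{document}
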